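\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{\bf Anomalous self-similar solutions to the $p$-Laplacian equation in cones: large time behavior and Fujita exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large time behavior of compactly supported non-negative solutions to
$$
\partial_t u=\Delta_p u, \qquad p>2,
$$
with zero boundary values in a half-space or a cone of $\real^N$, $N\ge2$, is determined. For every cone lying above a Lipschitz graph, there is a unique exponent $\beta^*$ for which a compactly supported solution of the form
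$$
u(x,t)=t^{-\alpha}f(xt^{-\beta}), \qquad (p-2)\alpha+p\beta=1,
$$
exists, and it gives the exact rates of decay and propagation. If the cone is smooth away from its vertex, the profile $f$ is unique up to a rescaling. In that case every non-trivial compactly supported solution, in any domain at bounded distance from the cone, converges to one of these self-similar solutions, together with its support. As an application, the Fujita exponent of $\partial_tu=\Delta_pu+u^q$ in these domains is shown to be $1+1/\alpha^*$.
\end{abstract}

\section{Introduction and main results}

This paper deals with the behavior as $t\to\infty$ of non-negative solutions to the Dirichlet problem
\begin{equation}\label{eq1}
\partial_tu=\Delta_pu:=\dive(|\nabla u|^{p-2}\nabla u) \ \text{ in } \Omega\times(0,\infty), \qquad u=0 \ \text{ on } \partial\Omega\times(0,\infty), \qquad u(0)=u_0,
\end{equation}
in the range
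\begin{equation}\label{range}
p>2, \qquad N\ge2,
\end{equation}
when $\Omega\subset\real^N$ is a half-space, a cone, or a perturbation of one of them. The support of a solution expands with finite speed, while the portion of the boundary through which mass escapes grows at the same pace. Neither effect becomes negligible, and the question is to find the rates and the pattern that their balance selects.

In the classical situations a conservation law provides the answer. When $\Omega=\real^N$ the mass is constant and selects a Barenblatt solution \cite{KV88}. For the heat equation and the porous medium equation in a cone, the integral of $u$ against a positive harmonic function vanishing on the boundary is constant, and it fixes the exponents. We refer to \cite{BS97} for the linear case, to \cite{KV91,HV93} for the dipole solutions in a half-line and a half-space, and to \cite{BKW} for a formal and numerical study of sectors. This conservation law is obtained by integrating by parts twice, which cannot be done for the $p$-Laplacian.

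For Eq.~\eqref{eq1} one thus expects \emph{anomalous exponents}, determined by a nonlinear eigenvalue problem. This has been confirmed in two situations where the profile solves an ordinary differential equation. On the half-line, a primitive of $u$ solves the dual porous medium equation, whose asymptotics was obtained by Bernis, Hulshof and V\'azquez \cite{BHV93}. In exterior domains with $N<p$, Iagar and V\'azquez \cite{IV10} proved convergence to a radially symmetric anomalous solution, by means of optimal barriers. Among problems having no such reduction, the closest work is that of Audrito and V\'azquez \cite{AV20}, who constructed traveling waves in logarithmic time in a tube and used them to find the speed of propagation. To our knowledge, the existence of a self-similar solution, the exact decay rate and the asymptotic profile for \eqref{eq1} were all open, even in a half-plane.

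The same gap appears for the equation with a source,
\begin{equation}\label{eq.source}
\partial_tu=\Delta_pu+u^q \ \text{ in } \Omega\times(0,T), \qquad u=0 \ \text{ on } \partial\Omega\times(0,T), \qquad u(0)=u_0,
\end{equation}
with $q>1$. The Fujita exponent, below which all non-trivial non-negative solutions blow up, is $p-1+p/N$ in the whole space \cite{Fu66,Ga94}. In cones it was found for $p=2$ by Bandle, Levine and Meier \cite{BL89,LM90}. We are not aware of its identification for $p>2$ in any cone of the kind considered below.

\medskip

\noindent\textbf{Main results}. Let $\varphi:\real^{N-1}\to\real$ be Lipschitz continuous and positively homogeneous of degree one, and set
$$
\cone:=\{x=(x',x_N):\ x_N>\varphi(x')\}, \qquad \ee:=(0,\dots,0,1).
$$
Up to a rotation, this includes every open convex cone other than $\real^N$. We call $\cone$ \emph{regular} if $\varphi$ is smooth away from the origin. Half-spaces, circular cones and planar sectors of any opening in $(0,2\pi)$ are regular. Throughout the paper, $\Omega$ is a connected open set such that
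\begin{equation}\label{domain}
\cone+h_0\ee\subseteq\Omega\subseteq\cone-h_0\ee \qquad\text{for some } h_0\ge0,
\end{equation}
with no regularity assumed on $\partial\Omega$, and
\begin{equation}\label{data}
u_0\in L^\infty(\Omega), \qquad u_0\ge0, \qquad u_0\not\equiv0, \qquad \supp u_0 \text{ is bounded}.
\end{equation}
All functions are extended by zero outside their domain. We put
$$
\nu:=\frac1{p-2}, \qquad \gamma:=\frac p{p-2}.
$$
A function $U(x,t)=t^{-\alpha}f(xt^{-\beta})$ solves the equation in $\cone$ if $\alpha=\nu-\gamma\beta$ and
\begin{equation}\label{prof}
\Delta_pf+\beta y\cdot\nabla f+\alpha f=0 \quad\text{in } \cone.
\end{equation}
By a \emph{profile} we mean a non-negative, non-trivial and compactly supported weak solution $f\in W_0^{1,p}(\cone)\cap C(\overline\cone)$ to \eqref{prof}. The exponent $\beta$ is a free parameter, and each profile generates a family of profiles and of solutions,
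\begin{equation}\label{resc}
f_\lambda(y):=\lambda^\gamma f(y/\lambda), \qquad U_\lambda(x,t):=t^{-\alpha}f_\lambda(xt^{-\beta}), \qquad \lambda>0.
\end{equation}

\begin{theorem}\label{th.1}
Assume \eqref{range}. There is exactly one $\beta^*\in\real$ for which \eqref{prof}, with $\alpha^*=\nu-\gamma\beta^*$, has a profile. It satisfies $0<N\beta^*<\alpha^*$. Under \eqref{domain} and \eqref{data}, there are $c,C>0$ such that the solution to \eqref{eq1} satisfies, for large $t$,
$$
ct^{-\alpha^*}\le\|u(t)\|_\infty\le Ct^{-\alpha^*}, \qquad ct^{\beta^*}\le\max\{|x|:\ x\in\supp u(t)\}\le Ct^{\beta^*}.
$$
\end{theorem}

\begin{theorem}\label{th.2}
Assume in addition that $\cone$ is regular. Then the profile $f$ is unique up to the rescaling \eqref{resc}. Under \eqref{domain} and \eqref{data}, there is $\lambda>0$ such that
$$
\lim_{t\to\infty}t^{\alpha^*}\|u(t)-U_\lambda(t)\|_{L^\infty(\real^N)}=0,
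$$
and $t^{-\beta^*}\supp u(t)$ converges to $\supp f_\lambda$ in the Hausdorff distance.
\end{theorem}

\begin{theorem}\label{th.3}
Assume \eqref{range}, \eqref{domain} and \eqref{data}, and set $q_F:=1+1/\alpha^*=p-1+p\beta^*/\alpha^*$.

(a) If $1<q<q_F$, or if $q=q_F$ and $\cone$ is regular, the solution to \eqref{eq.source} blows up in finite time.

(b) If $q>q_F$, then for every $R>0$ there is $\varepsilon>0$ such that the solution to \eqref{eq.source} is global whenever $u_0\le\varepsilon\mathbf 1_{B_R}$.
\end{theorem}

For cones with edges, such as an orthant in dimension $N\ge3$, we thus obtain the exact rates and the Fujita exponent, but we do not prove convergence or blow-up at $q=q_F$.

The guiding idea comes from the work of Iagar and Lauren\c{c}ot \cite{IL23} on eternal solutions to a porous medium equation with critical absorption. There, a rescaling that leaves time unchanged produces an ordered family of solutions of exponential form with a free exponent. Uniqueness then follows by moving through this family until a first contact occurs, an optimal barrier argument which they adapt from Ye and Yin. Our problem has the same structure. Indeed, $v=t^\nu u$ solves
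$$
\partial_\tau v=\Delta_pv+\nu v, \qquad \tau=\log t.
$$
This equation is invariant under $v\mapsto\lambda^\gamma v(\cdot/\lambda,\tau)$, and $U$ becomes the eternal solution $e^{\gamma\beta\tau}f(xe^{-\beta\tau})$.

In \cite{IL23} a contact at the interface is excluded through expansions of solutions to an ordinary differential equation. Here a contact may occur on a free boundary of unknown regularity, at its junction with $\partial\cone$, at a critical point of $f$, or at the vertex. The main new point is that the gradient is small in the first three cases, so that the drift in \eqref{prof} dominates and a single weighted energy estimate disposes of all of them. The vertex is handled by a blow-up analysis and by translations of the cone, a device familiar from random walks in cones \cite{DW15}. Shooting is replaced by a subadditivity argument.

\section{Proof of Theorem~\ref{th.1}}\label{sec.th1}

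We first collect some tools. We then show that the size of one particular solution is almost multiplicative in time, which selects the exponent. We fix an open circular cone $\Gamma$ with axis $\ee$, namely $\Gamma:=\{x_N>(1+\mathrm{Lip}\,\varphi)|x'|\}$, so that $\overline\cone+\Gamma\subseteq\cone$.

\subsection{Propagation of supports}

A \emph{solution in} an open set $O$ means the weak solution to \eqref{eq1} in $O$, with bounded non-negative data having bounded support. We use the following known facts.

\smallskip

\noindent(F1) Weak subsolutions and supersolutions obey the comparison principle, and the flow is a contraction in $L^\infty$, see \cite{DB93}. A solution in $O$ is a subsolution in $\real^N$, and solutions increase with the domain. The equation is invariant under $u\mapsto Au(x_0+Rx,t_0+A^{p-2}R^pt)$, for $A,R>0$.

\smallskip

\noindent(F2) For every solution, $t\mapsto t^\nu u(x,t)$ is non-decreasing \cite{BC81}.

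\smallskip

\noindent(F3) Let $u$ be a bounded local weak solution, possibly with a smooth source compactly supported in $\cone$. Then $u$ and $\nabla u$ satisfy interior H\"older estimates. If $u$ vanishes on $\partial\cone$, the local H\"older estimate for $u$ holds up to the boundary. Its constants depend only on $N$, $p$, $\mathrm{Lip}\,\varphi$, the size of the backward cylinder, and the bounds on $u$ and on the source in that cylinder. The estimate for $\nabla u$ holds up to the smooth part of the boundary. See \cite[Chapters III, IX, X]{DB93} and \cite{Li93}.

\smallskip

By (F3), locally uniform limits of local solutions are local solutions. A continuous non-negative local solution in $\cone$ that vanishes on $\partial\cone$ and outside a ball has finite energy, as one sees by testing with $(u-\varepsilon)_+$. It is therefore a solution in $\cone$.

The next two lemmas are standard consequences of the comparison principle.

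\begin{lemma}\label{lem.fsp}
There is $c_0=c_0(N,p)>0$ with the following property. Let $u$ be a subsolution in $B_r(x_0)\times(t_0,t_0+\theta]$ such that $u(t_0)=0$ in $B_r(x_0)$ and $0\le u\le c_0r^\gamma\theta^{-\nu}$. Then $u=0$ in $B_{r/2}(x_0)\times[t_0,t_0+\theta]$.
\end{lemma}

\begin{proof}
Since $\Delta_p|x|^\gamma=\gamma^{p-1}(N+\gamma)|x|^\gamma$, the function $c|x-x_1|^\gamma(t_0+2\theta-t)^{-\nu}$ solves the equation for a suitable $c>0$. Take $c_0=2^{-\gamma-\nu}c$ and compare in $B_{r/2}(x_1)$, for each $x_1\in B_{r/2}(x_0)$.
\end{proof}

\begin{lemma}\label{lem.spread}
Let $u\not\equiv0$ be a solution in a connected open set $O$, and let $B_r(x_0)\subseteq O$.

(a) On each compact subset of $O$, $u(t)$ is positive for all large $t$.

(b) $t^\nu u(x_0,t)\ge c(N,p)r^\gamma$ for all large $t$.

(c) There are $T,c>0$ such that $u(x,T)\ge c(r-|x-x_0|)$ in $B_r(x_0)$.
\end{lemma}

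\begin{proof}
Suppose first that $u(x_0,t_0)>0$ for some $t_0$, which we may take larger than one by (F2). Consider the Barenblatt solution
$$
\mathcal B(x,t)=s^{-N\beta_0}\Big(a-b\big(|x-x_0|s^{-\beta_0}\big)^{p/(p-1)}\Big)_+^{(p-1)/(p-2)}, \qquad s=t-t_0+1,
$$
where $\beta_0=1/(N(p-2)+p)$ and $b=b(N,p)$. Choose $a>0$ so small that $\mathcal B(t_0)\le u(t_0)$ and $\supp\mathcal B(t_0)\subset B_r(x_0)$. Then $\mathcal B\le u$ until the support of $\mathcal B$ reaches $\partial B_r(x_0)$. At that time $s^\nu\mathcal B(x_0,t)=c(N,p)r^\gamma$, and (b) follows from (F2).

Let $m>0$ be the maximum in time of $\mathcal B$ on $\partial B_r(x_0)$, attained at time $T$. Comparison gives $\mathcal B-m\le u$ in $B_r(x_0)\times[t_0,T]$, whence (c).

The union of the increasing open sets $\{u(t)>0\}$ thus contains every ball in $O$ centered at one of its points. Since $O$ is connected, this union is $O$. This proves (a) and removes the assumption on $x_0$.
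\end{proof}

\subsection{Existence of a compactly supported profile}

In this subsection, $u$ is the solution in $\cone$ with $u_0=\mathbf 1_{\cone\cap B_1}$, and
$$
\ell(t):=\big(t^\nu\|u(t)\|_\infty\big)^{1/\gamma}, \qquad R(t):=\max\{|x|:\ x\in\supp u(t)\}.
$$
By (F1) and (F2), $\ell$ and $R$ are positive and non-decreasing, while $t^{-1/p}\ell(t)$ is non-increasing.

\begin{lemma}\label{lem.size}
There are $\beta>0$ and $C>0$ such that $C^{-1}t^\beta\le\ell(t)\le Ct^\beta$ and $R(t)\le Ct^\beta$ for $t\ge1$.
\end{lemma}

\begin{proof}
For $t\ge1$, the function $u^{t}(x,\theta):=t^\nu\ell(t)^{-\gamma}u(\ell(t)x,t\theta)$ is a solution in $\cone$, and
\begin{equation}\label{size}
\big(\theta^\nu\|u^t(\theta)\|_\infty\big)^{1/\gamma}=\ell(t\theta)/\ell(t).
\end{equation}
In particular, $\|u^t(1)\|_\infty=1$ and $u^t\le2^\nu$ for $\theta\ge1/2$. By (F3) there are $x_t\in\cone$ and $\delta>0$, the latter independent of $t$, such that $u^t(1)\ge1/2$ in $B_\delta(x_t)$. Let $z$ be the solution in $\Gamma$ with initial condition $\frac12\mathbf 1_{\Gamma\cap B_\delta}$. Since $x_t+\Gamma\subseteq\cone$,
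\begin{equation}\label{lowz}
u^t(x_t+x,1+\theta)\ge z(x,\theta).
\end{equation}
The cone $\Gamma$ contains arbitrarily large balls, so $\theta^\nu\|z(\theta)\|_\infty\to\infty$ by Lemma~\ref{lem.spread}(b). Hence there is $K>1$ such that
\begin{equation}\label{doubling}
\ell(Kt)\ge2\ell(t), \qquad t\ge1.
\end{equation}
Lemma~\ref{lem.fsp} shows that $R(1)<\infty$ and, when applied to $u^t$, that $R(Kt)\le R(t)+C\ell(t)$. Summing over $t=K^j$ and using \eqref{doubling}, we find $L\ge1$ such that $R(t)\le L\ell(t)$ for $t\ge1$.

It follows that $u^t(x,1)\le L^\gamma u_0(x/L)$, and therefore $u^t(x,1+\theta)\le L^\gamma u(x/L,\theta)$. By \eqref{size},
$$
\ell(t\theta)\le\ell(t(1+\theta))\le2^{1/p}L\,\ell(t)\ell(\theta), \qquad t,\theta\ge1.
$$

For the opposite inequality, choose $h>0$ with $\overline{B_{L+1}(h\ee)}\subset\Gamma$. By Lemma~\ref{lem.spread}(a), there are $\theta_0>0$ and $\kappa\in(0,1)$ such that $z(\theta_0)\ge\kappa^\gamma$ on this ball. As $|x_t|\le L$, \eqref{lowz} gives $u^t(1+\theta_0)\ge\kappa^\gamma$ in $B_1(h\ee)$. Comparison in $\cone+h\ee\subset\cone$ yields
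$$
u^t(x,1+\theta_0+\theta)\ge\kappa^\gamma u\big((x-h\ee)/\kappa,\theta\big).
$$
Thus, for $t,\theta\ge1$,
$$
\kappa\,\ell(t)\ell(\theta)\le\ell(t(1+\theta_0+\theta))\le(2+\theta_0)^{1/p}\ell(t\theta).
$$

Set $\psi(\tau):=\log\ell(e^\tau)$. We have shown that, for some $C$, $\psi+C$ is subadditive and $\psi-C$ is superadditive on $[0,\infty)$. By Fekete's lemma, $\psi(\tau)/\tau$ has a limit $\beta$, which equals both $\inf_\tau(\psi+C)/\tau$ and $\sup_\tau(\psi-C)/\tau$. Therefore $|\psi(\tau)-\beta\tau|\le C$, and $\beta>0$ by \eqref{doubling}.
\end{proof}

From now on, $\beta$ is this exponent and $\alpha=\nu-\gamma\beta$. The change of variables
\begin{equation}\label{frame}
g(y,\tau)=t^\alpha u(t^\beta y,t), \qquad \tau=\log t,
\end{equation}
transforms the equation into the case $\chi=0$ of
\begin{equation}\label{eq.g}
\partial_\tau g=\Delta_pg+\beta y\cdot\nabla g+\alpha g+\chi(y), \qquad 0\le\chi\in C_c^\infty(\cone).
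\end{equation}
The source $\chi$ is included for use in Section~\ref{sec.th3}. We denote by $S_\sigma$ the semigroup of \eqref{eq.g} in $\cone$, with $\chi=0$ and zero boundary values. It preserves order and is Lipschitz continuous in $L^\infty$.

\begin{lemma}\label{lem.exist}
Eq.~\eqref{prof} has a profile $f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.size} and (F3), the functions $g(\tau)$, $\tau\ge0$, are uniformly bounded, equicontinuous and supported in a fixed ball, and their maxima are bounded away from zero. Hence $\overline g:=\limsup_{\tau\to\infty}g(\tau)$ is continuous and non-trivial, and $g(\tau)\le\overline g+o(1)$ uniformly. Applying $S_\sigma$ and letting $\tau\to\infty$, we get $\overline g\le S_\sigma\overline g$. Thus $S_\sigma\overline g$ is non-decreasing in $\sigma$.

Moreover, $\overline g\le\Lambda^\gamma u_0(\cdot/\Lambda)$ for some large $\Lambda$. Comparison with $\Lambda^\gamma u(x/\Lambda,t-1)$ and Lemma~\ref{lem.size} show that the functions $S_\sigma\overline g$ are uniformly bounded and supported in a fixed ball. By (F3) they converge uniformly as $\sigma\to\infty$. The limit $f\ge\overline g$ is a fixed point of the semigroup, that is, a profile.
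\end{proof}

We fix this profile and write $P:=\{f>0\}$ and $U:=U_1$. Since $t^\nu U(x,t)=f_{t^\beta}(x)$, applying (F2) to $U(\cdot,\cdot+\varepsilon)$ and letting $\varepsilon\to0$ gives
\begin{equation}\label{order}
\lambda\mapsto f_\lambda(y) \ \text{ is non-decreasing for every } y.
\end{equation}
In particular, $P$ and $\supp f$ are stable under $y\mapsto y/\lambda$, $\lambda\ge1$. By Lemma~\ref{lem.spread}(a), every compact subset of $\cone$ is contained in $\lambda P$ for large $\lambda$. These two properties imply that $P$ is connected.

\subsection{Decay rates and uniqueness of the exponent}

\begin{lemma}\label{lem.trap}
Assume \eqref{domain} and \eqref{data}, let $u$ solve \eqref{eq1} and set $h=h_0+1$. There are $\lambda_1,\lambda_2>0$ and $t_1,t_2\in\real$ such that, for all $x$ and all large $t$,
$$
U_{\lambda_1}(x-h\ee,t+t_1)\le u(x,t)\le U_{\lambda_2}(x+h\ee,t+t_2).
$$
\end{lemma}

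\begin{proof}
For any $A,R>0$ we have $Af(\cdot/R)=U_\lambda(\cdot,s)$, with $s=R^pA^{2-p}$ and $\lambda=Rs^{-\beta}$.

The set $\supp u_0+h\ee$ is compact in $\cone$. Hence $u_0(x)\le Af((x+h\ee)/R)$ if first $R$ and then $A$ are chosen large. The upper bound follows because $\Omega\subseteq\cone-h\ee$.

The set $\supp f+h\ee$ is compact in $\Omega$. By Lemma~\ref{lem.spread}(a), $u(x,t_0)\ge Af(x-h\ee)$ for some $t_0$ and some small $A$. The lower bound follows because $\cone+h\ee\subseteq\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.1}]
Lemmas~\ref{lem.exist} and~\ref{lem.trap} give the existence of a profile and the two-sided estimates, with $\beta^*=\beta$. A profile with exponents $(\tilde\alpha,\tilde\beta)$ yields a solution in $\cone$ whose maximum is a multiple of $(1+t)^{-\tilde\alpha}$. Hence $\tilde\alpha=\alpha$ and $\tilde\beta=\beta$.

Finally, by (F1), $\Delta_pf+\beta y\cdot\nabla f+\alpha f$ is a non-negative measure on $\real^N$, and its mass is $(\alpha-N\beta)\int f$. If this measure were zero, $U$ would be a solution in $\real^N$ vanishing outside $\cone$, contrary to Lemma~\ref{lem.spread}(a). Thus $\alpha>N\beta$.
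\end{proof}

\section{Proof of Theorem~\ref{th.2}}\label{sec.th2}

In this section $\cone$ is regular, so that $f\in C^1(\overline\cone\setminus\{0\})$ by (F3). Derivatives on $\partial\cone$ are taken from inside, and $\partial_\ee:=\ee\cdot\nabla$. We examine in turn the vertex, the positivity set and the interface, and then carry out the optimal barrier argument.

\subsection{Monotonicity near the vertex}

We use the following result of Lewis and Nystr\"om \cite[Theorem~2]{LN10}. Let $H_1$, $H_2$ be positive and $p$-harmonic in $\cone\cap B_{2r}$ and vanish continuously on $\partial\cone\cap B_{2r}$. Then
$$
\Big|\log\frac{H_1}{H_2}(y)-\log\frac{H_1}{H_2}(\tilde y)\Big|\le C\Big(\frac{|y-\tilde y|}r\Big)^{\vartheta}, \qquad y,\tilde y\in\cone\cap B_{r/C},
$$
where $C$ and $\vartheta>0$ depend only on $p$ and $\cone$. Letting $r\to\infty$, we see that two such functions defined in the whole of $\cone$ are proportional.

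\begin{lemma}\label{lem.vertex}
There is $\rho>0$ such that $\partial_\ee f(y)>0$ for all $y\in\overline\cone$ with $0<|y|\le4\rho$.
\end{lemma}

\begin{proof}
Assume for contradiction that $\partial_\ee f(y_j)\le0$, with $y_j\in\overline\cone$ and $0<r_j:=|y_j|\to0$. Set
$$
M(r):=\sup_{B_r}f, \qquad Q(r):=\big(r^{-\gamma}M(r)\big)^{p-2}, \qquad F_r(y):=\frac{f(ry)}{M(r)}.
$$
By \eqref{order}, $Q$ is positive and non-increasing, and $F_r(y)\le\max\{1,|y|^\gamma\}$. The function $F_r$ is the value at $t=0$ of the solution $U(rx,1+t/Q(r))/M(r)$. By \eqref{order} again, this solution is at most $2^\nu F_r$ when $r\le1$ and $-Q(1)/2\le t\le0$. Thus (F3) applies. A subsequence of $F_{r_j}$ converges, locally uniformly in $\overline\cone$ and in $C^1_{\rm loc}(\overline\cone\setminus\{0\})$, to some $H\ge0$ with $H=0$ on $\partial\cone$ and $\sup_{B_1}H=1$. Also,
$$
-\Delta_pF_r=Q(r)^{-1}(\alpha F_r+\beta y\cdot\nabla F_r).
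$$
If $Q(0+)=\infty$, then $H$ is $p$-harmonic. If $Q(0+)<\infty$, then $H$ is a multiple of the monotone limit of $f_\lambda$ as $\lambda\to\infty$. It is then homogeneous of degree $\gamma$, and $-\Delta_pH=\nu H/Q(0+)$. In both cases,
$$
-\Delta_pH=\mu H \qquad\text{for some } \mu\ge0.
$$
The strong maximum principle and the Hopf lemma for $p$-superharmonic functions \cite{Va84} show that $H>0$ in $\cone$ and that $z\cdot\nabla H>0$ on $\partial\cone\setminus\{0\}$ for every $z\in\Gamma$. If $\mu=0$, all dilations of $H$ are proportional by \cite{LN10}. So in both cases $H$ is homogeneous of positive degree. By Euler's identity, $\nabla H\ne0$ in $\overline\cone\setminus\{0\}$.

We now use the sliding method of \cite{BN91}. Fix $z\in\Gamma$. The ratio $J(y):=H(y)/H(y+z)$ is continuous in $\overline\cone$ and vanishes on $\partial\cone$. For some $\varepsilon>0$ we have $z\cdot\nabla H>0$ at the points of $\cone$ where $\dist(y,\partial\cone)\le2\varepsilon|y|$. Hence $J(y)<1$ if $|y|$ is large and $\dist(y,\partial\cone)\le\varepsilon|y|$. In the rest of $\cone$, $J(y)\to1$ as $|y|\to\infty$ by homogeneity.

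Therefore, if $\Lambda:=\sup J>1$, the set $\{J=\Lambda\}$ is a non-empty compact subset of $\cone$. The function $H_1:=\Lambda H(\cdot+z)$ satisfies
$$
H_1\ge H, \qquad -\Delta_pH_1=\mu\Lambda^{p-2}H_1\ge-\Delta_pH.
$$
Since $\nabla H\ne0$, the classical strong maximum principle shows that $\{H_1=H\}=\{J=\Lambda\}$ is also open, which is impossible. Thus $J\le1$.

It follows that $z\cdot\nabla H\ge0$ for all $z\in\Gamma$. As $\ee$ is an interior point of $\Gamma$ and $\nabla H\neq0$, we get $\partial_\ee H>0$ in $\overline\cone\setminus\{0\}$. This contradicts $\partial_\ee F_{r_j}(y_j/r_j)\le0$.
\end{proof}

\subsection{Strong comparison}

The difference of two solutions $g_1$, $g_2$ satisfies a linear equation, because $\Delta_pg_1-\Delta_pg_2=\dive(A\nabla(g_1-g_2))$ with a symmetric matrix $A$ such that
\begin{equation}\label{matrix}
c_p(|\nabla g_1|+|\nabla g_2|)^{p-2}\,\mathrm{Id}\le A\le C_p(|\nabla g_1|+|\nabla g_2|)^{p-2}\,\mathrm{Id}.
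\end{equation}
To cross the critical set of $f$ we need an integrability property, which we prove following Damascelli and Sciunzi \cite{DS04}.

\begin{lemma}\label{lem.int}
$|\nabla f|^{2-p}\in L^1_{\rm loc}(P)$.
\end{lemma}

\begin{proof}
It is enough to work near a critical point in $P$, in a ball where $-\Delta_pf=\alpha f+\beta y\cdot\nabla f\ge c>0$. For any local solution $u$, the spatial derivatives of $|\nabla u|^{(p-2)/2}\nabla u$ belong to $L^2_{\rm loc}$ \cite{Lq08}. Applied to $U$, this gives $V:=|\nabla f|^{p/2}\in W^{1,2}_{\rm loc}(\cone)$.

Let $s:=2(p-2)/p\in(0,2)$, so that $V^s=|\nabla f|^{p-2}$ and $V^{1+s/2}=|\nabla f|^{p-1}$. Testing with $\eta^2(V+\varepsilon)^{-s}$, where $\eta$ is a cut-off function in the ball, we obtain
$$
c\int\eta^2(V+\varepsilon)^{-s}\le C+s\int\eta^2(V+\varepsilon)^{-s/2}|\nabla V|,
$$
with $C$ independent of $\varepsilon$. Young's inequality and the limit $\varepsilon\to0$ complete the proof.
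\end{proof}

\begin{lemma}\label{lem.scp}
Let $g\ge0$ be a bounded solution to \eqref{eq.g} in $\cone\times\real$ vanishing on $\partial\cone$. Assume either that $g\ge f$, or that $\chi=0$ and $g\le f$. If
$$
g(y_0,0)=f(y_0), \qquad \nabla g(y_0,0)=\nabla f(y_0)\ne0
$$
at some $y_0\in\overline\cone\setminus\{0\}$, then $g(\cdot,0)=f$ in $P$.
\end{lemma}

\begin{proof}
In both cases $w:=|g-f|$ satisfies
\begin{equation}\label{supw}
\partial_\tau w\ge\dive(A\nabla w)+\beta y\cdot\nabla w.
\end{equation}
Near $(y_0,0)$ the gradients do not vanish. There the equations are uniformly parabolic, and $f$ and $g$ are smooth up to the boundary. The classical strong maximum principle and Hopf lemma give $w=0$ in $(\cone\cap B_r(y_0))\times(-r,0]$ for some $r>0$. This ball meets $P$, since $\nabla f(y_0)\ne0$.

Let $0\le\eta\in C_c^\infty(P)$, $\delta\in(0,1/2)$ and $l_\delta:=\log(w+\delta)$. Testing \eqref{supw} with $\eta^2/(w+\delta)$ gives
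$$
\frac{d}{d\tau}\int\eta^2l_\delta\ge\frac12\int\eta^2A\nabla l_\delta\cdot\nabla l_\delta-2\int A\nabla\eta\cdot\nabla\eta-\beta\int l_\delta\dive(\eta^2y).
$$
Since $|l_\delta|\le C|\log\delta|$, we deduce from \eqref{matrix} that
$$
\int_{-r}^0\!\int\eta^2|\nabla f|^{p-2}|\nabla l_\delta|^2\le C|\log\delta|.
$$
By Lemma~\ref{lem.int} and the Cauchy--Schwarz inequality, $\int_{-r}^0\int\eta|\nabla l_\delta|\le C|\log\delta|^{1/2}$.

As $\delta\to0$, $l_\delta/\log\delta$ converges boundedly to $\mathbf 1_{\{w=0\}}$. The spatial gradient of this indicator function therefore vanishes in $P\times(-r,0)$, in the sense of distributions. Since $P$ is connected and $w=0$ in $P\cap B_r(y_0)$, we conclude that $w=0$ in $P\times(-r,0]$.
\end{proof}

\subsection{Interface behavior}

The next lemma says that a point reached by the interface does not wait there, even if it lies on $\partial\cone$. It adapts an argument of Caffarelli and Friedman \cite{CF80}. Let
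$$
\mathcal G:=P\cup\{y\in\partial\cone\setminus\{0\}:\ \partial_\ee f(y)>0\}.
$$
By \eqref{order}, $\mathcal G$ is stable under $y\mapsto y/\lambda$, $\lambda\ge1$.

\begin{lemma}\label{lem.interf}
If $y_0\in\supp f\setminus\{0\}$ and $\lambda>1$, then $y_0/\lambda\in\mathcal G$.
\end{lemma}

\begin{proof}
We may assume that $y_0$ is the farthest point of $\supp f$ on its ray. Then $r(\theta):=\dist(y_0,\supp U(1-\theta))$ is positive for $\theta\in(0,1/2)$ and tends to zero with $\theta$. Let $m(r):=\sup_{B_r(y_0)}f$. We have $U(t)\le2^\nu f$ for $t\in[1/2,1]$ and $y_0\in\supp U(1)$, so Lemma~\ref{lem.fsp} forces
$$
2^\nu m(r(\theta))>c_0r(\theta)^\gamma\theta^{-\nu}.
$$
Hence $r^{-\gamma}m(r)$ is unbounded as $r\to0$. Let $L_j$ be its maximum over $[1/j,\infty)$, attained at $r_j$. Then $L_j\to\infty$, $r_j\to0$ and $m(4r_j)\le4^\gamma m(r_j)$. The functions
$$
V_j(x,t):=\frac{U(y_0+r_jx,\,1+L_j^{2-p}t)}{m(r_j)}
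$$
are solutions in $\cone_j:=(\cone-y_0)/r_j$. For large $j$ they are bounded by $2^\nu4^\gamma$ in $B_4\times[-1,0]$, and $\sup_{B_1}V_j(0)=1$. By (F3), along a subsequence, $V_j(0)\ge1/2$ in a fixed ball $B_\delta(z)$ with $|z|\le1$.

If $y_0\in\cone$, set $B:=B_2$. If $y_0\in\partial\cone$, let $n$ be the inner unit normal at $y_0$. The sets $\cone_j$ then converge to $\{x\cdot n>0\}$, so that $z\cdot n>0$, and we set $B:=B_L(Ln)$ with $L$ so large that $z\in B$. In both cases $B\subseteq\cone_j$ for large $j$.

Apply Lemma~\ref{lem.spread}(c) to the solution in $B$ with initial condition $\frac12\mathbf 1_{B\cap B_\delta(z)}$. We obtain $T,c>0$, independent of $j$, such that $V_j(x,T)\ge c\dist(x,\partial B)$ in $B$. This implies that $(1+L_j^{2-p}T)^{-\beta}y_0\in\mathcal G$, and we conclude by taking $j$ large.
\end{proof}

\begin{corollary}\label{cor.strict}
For every $\lambda>1$ there is $h>0$ such that $f_\lambda(y+h\ee)>f(y)$ for all $y\in\supp f$.
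\end{corollary}

\begin{proof}
We first show that $f_\lambda>f$ in $\cone\cap\supp f$. At points where $f=0$, this is Lemma~\ref{lem.interf}. Suppose that $f_\lambda(y)=f(y)>0$. By \eqref{order}, $s\mapsto f_s(y)$ is constant on $[1,\lambda]$, so that $y\cdot\nabla f(y)=\gamma f(y)\ne0$. Lemma~\ref{lem.scp} then gives $f_\lambda=f$ in $\overline P$, which we have just seen to be false on $\cone\cap\partial P$.

Let $\Sigma:=\partial\cone\cap\supp f$. By Lemmas~\ref{lem.vertex} and~\ref{lem.interf}, there is $d>0$ such that $\partial_\ee f_\lambda>0$ at all points of $\cone$ within distance $2d$ of $\Sigma$. Thus $f_\lambda(y+h\ee)>f_\lambda(y)\ge f(y)$ if $y\in\supp f$, $\dist(y,\Sigma)\le d$ and $0<h\le d$. On the compact set $\{y\in\supp f:\dist(y,\Sigma)\ge d\}\subset\cone$, the claim holds for small $h$ by continuity.
\end{proof}

\subsection{Optimal barriers}

We now show that a barrier from the family \eqref{resc} can be improved, unless it coincides with a solution on its whole positivity set.

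\begin{proposition}\label{prop.slide}
Let $\mathcal W$ be a set of non-negative solutions to \eqref{eq.g} in $\cone\times\real$ vanishing on $\partial\cone$, which are uniformly bounded and supported in a fixed ball. Assume that $\mathcal W$ is invariant under time translations and closed under locally uniform convergence, and that no $g\in\mathcal W$ satisfies $g(\cdot,0)=f$ in $P$.

$(+)$ If $g\ge f$ for all $g\in\mathcal W$, there is $\lambda>1$ such that $g\ge f_\lambda$ for all $g\in\mathcal W$.

$(-)$ If $\chi=0$ and $g\le f$ for all $g\in\mathcal W$, there is $\lambda<1$ such that $g\le f_\lambda$ for all $g\in\mathcal W$.
\end{proposition}

\begin{proof}
We treat both cases together, the upper sign referring to $(+)$. Let $\rho$ be given by Lemma~\ref{lem.vertex}. For $g\in\mathcal W$ and $\lambda\in(1/2,2)$, set
$$
E(g,\lambda):=\{(y,\tau)\in\cone\times\real:\ |y|\ge\rho,\ \pm(f_\lambda(y)-g(y,\tau))>0\}.
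$$
Let $\varepsilon(\lambda)$ be the supremum of $|\nabla g|+|\nabla f_\lambda|$ over $E(g,\lambda)$ and over $g\in\mathcal W$, with $\sup\emptyset=0$.

\medskip

\noindent\textbf{Step 1. $\varepsilon(\lambda)\to0$ as $\lambda\to1$}. By translation invariance it suffices to consider sequences $\lambda_j\to1$, $g_j\in\mathcal W$ and $(y_j,0)\in E(g_j,\lambda_j)$. By (F3) we may assume that $y_j\to y_0\ne0$ and $g_j\to g\in\mathcal W$, the gradients converging locally uniformly in $\overline\cone\setminus\{0\}$.

The function $\zeta:=\pm(f-g(\cdot,0))$ is non-positive and vanishes at $y_0$. If $y_0\in\cone$, then $\nabla\zeta(y_0)=0$. If $y_0\in\partial\cone$, apply the mean value theorem to $\pm(f_{\lambda_j}-g_j(\cdot,0))$ on the vertical segment from $\partial\cone$ to $y_j$. In the limit this gives $\partial_\ee\zeta(y_0)\ge0$. As $\zeta\le0$ in $\cone$ and $\zeta=0$ on $\partial\cone$, we again have $\nabla\zeta(y_0)=0$.

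Lemma~\ref{lem.scp} and the assumption on $\mathcal W$ now force $\nabla f(y_0)=\nabla g(y_0,0)=0$, which proves the claim.

\medskip

\noindent\textbf{Step 2. $E(g,\lambda)=\emptyset$ for all $g\in\mathcal W$ if $\lambda$ is close to one}. By Lemma~\ref{lem.vertex}, $|\nabla f_\lambda|$ is bounded away from zero on $\overline\cone\cap\{\rho\le|y|\le2\rho\}$. By Step~1, $E(g,\lambda)$ avoids this annulus when $\lambda$ is close to one. Hence
$$
w:=\big[\pm(f_\lambda-g)\big]_+\mathbf 1_{\{|y|\ge\rho\}}
$$
is Lipschitz continuous in space, compactly supported and zero on $\partial\cone$. Fix $K>0$ such that $\beta(N+K)/2\ge\alpha+2$, and test the equation for $\pm(f_\lambda-g)$ with $|y|^Kw$. The source has a favorable sign, and \eqref{matrix} gives $|A|\le C_p\varepsilon(\lambda)^{p-2}$ on $\{w>0\}$. For $I(\tau):=\int|y|^Kw^2$ we obtain
\begin{align*}
\frac12I'&\le-\int|y|^KA\nabla w\cdot\nabla w-K\int|y|^{K-2}w\,A\nabla w\cdot y+\Big(\alpha-\frac{\beta(N+K)}2\Big)I\\
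&\le\Big(\frac{C_pK^2\varepsilon(\lambda)^{p-2}}{4\rho^2}-2\Big)I\le-I,
\end{align*}
provided $\lambda$ is close enough to one. Since $I$ is bounded on $\real$, it vanishes identically.

\medskip

\noindent\textbf{Step 3. The vertex}. Let $D:=\cone\cap B_\rho$, $\tau_0\in\real$ and
$$
b(y,\tau):=f_\lambda\big(y\mp\rho e^{-\beta(\tau-\tau_0)}\ee\big).
$$
This is a fixed translate of $U_\lambda$, written in the variables \eqref{frame}. It is a subsolution to \eqref{eq.g} in $D$ in case $(+)$, and a solution in case $(-)$. We check that $\pm(b-g)\le0$ on the parabolic boundary of $D\times(\tau_0,\infty)$.

On $\partial\cone$ we have $g=0\le b$, with $b=0$ in case $(+)$. On $\{|y|=\rho\}$, Lemma~\ref{lem.vertex} gives $\pm(b-f_\lambda)\le0$, and Step~2 gives $\pm(f_\lambda-g)\le0$.

For the initial time, Lemma~\ref{lem.vertex} shows that $\pm(f(y\mp\rho\ee)-f(y))<0$ on the compact set $\{y\in\overline D:\ y\mp\rho\ee\in\overline\cone\}$. This set is all of $\overline D$ in case $(-)$, and $b(\cdot,\tau_0)$ vanishes in the rest of $\overline D$ in case $(+)$. Hence, for $\lambda$ close to one, independently of $g$ and $\tau_0$,
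$$
\pm(b-g)(\cdot,\tau_0)\le\pm(b(\cdot,\tau_0)-f)\le0 \qquad\text{in } D.
$$
By comparison, $\pm(b-g)\le0$ in $D\times(\tau_0,\infty)$. Letting $\tau_0\to-\infty$ yields $\pm(f_\lambda-g)\le0$ in $D\times\real$. Together with Step~2, this completes the proof.
\end{proof}

\subsection{Convergence and uniqueness}

The previous results apply to every $f_\lambda$ in place of $f$.

\begin{proof}[Proof of Theorem~\ref{th.2}]
Let $u$ solve \eqref{eq1} and define $g$ by \eqref{frame}. By Lemma~\ref{lem.trap},
$$
f_{\lambda_1}-o(1)\le g(\tau)\le f_{\lambda_2}+o(1) \qquad\text{as } \tau\to\infty,
$$
uniformly in $\real^N$, and $\supp g(\tau)$ lies within distance $o(1)$ of $\supp f_{\lambda_2}$. The upper bound controls $g$ near $\partial\cone$, and the interior estimates in (F3) apply on compact subsets of $\cone$. Thus every sequence $\tau_j\to\infty$ has a subsequence along which $g(\cdot,\tau_j+\cdot)$ converges, uniformly in space and locally uniformly in time.

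Let $\mathcal W$ be the set of all these limits. It is closed and invariant under time translations. Its elements $G$ solve \eqref{eq.g} in $\cone\times\real$ with $\chi=0$, and satisfy $f_{\lambda_1}\le G\le f_{\lambda_2}$. The optimal parameter
$$
\lambda_0:=\min\{\lambda>0:\ G\le f_\lambda \text{ for all } G\in\mathcal W\}\in[\lambda_1,\lambda_2]
$$
is thus well defined, and we relabel the family so that $\lambda_0=1$. By Proposition~\ref{prop.slide}, some $G\in\mathcal W$ satisfies $G(\cdot,0)=f$ in $P$. Since $0\le G\le f$, equality holds everywhere, and $G(\cdot,\sigma)=S_\sigma f=f$ for $\sigma\ge0$. In other words, there is a sequence $t_j\to\infty$ such that
$$
u_j(x,t):=t_j^\alpha u(t_j^\beta x,t_jt)\longrightarrow U(x,t)
$$
uniformly in $\real^N\times[1,T]$, for every $T>1$.

We next control the supports. Fix $T>1$ with $T^\beta\ge\lambda_2$, so that $\supp U(T)\supseteq\supp f_{\lambda_2}$. Let $r>0$, and let $x_0$ be at distance at least $2r$ from $\supp U(T)$. For large $j$, independently of $x_0$, $u_j(1)$ vanishes in $B_r(x_0)$ and $u_j\le c_0r^\gamma(T-1)^{-\nu}$ in $B_r(x_0)\times[1,T]$. Lemma~\ref{lem.fsp} shows that $x_0\notin\supp u_j(T)$. Replacing $t_j$ by $Tt_j$ and setting $\tau_j=\log t_j$, we may therefore assume that $g(\tau_j)\to f$ uniformly and that $\supp g(\tau_j)$ lies within distance $o(1)$ of $\supp f$.

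Now let $\lambda>1$ and take $h$ from Corollary~\ref{cor.strict}. Then $f_\lambda(\cdot+h\ee)-f$ is bounded below by a positive constant in a neighborhood of $\supp f$. By rescaling, the same is true of $f(\cdot+h\ee/\lambda)-f_{1/\lambda}$ on $\supp f_{1/\lambda}$. Consequently, for large $j$,
$$
f_{1/\lambda}(y-h\ee/\lambda)\le g(y,\tau_j)\le f_\lambda(y+h\ee), \qquad y\in\real^N.
$$
Fix such a $j$ for which $h_1:=ht_j^\beta\ge\lambda h_0$. By \eqref{domain} and the comparison principle,
$$
U_{1/\lambda}(x-h_1\ee/\lambda,t)\le u(x,t)\le U_\lambda(x+h_1\ee,t), \qquad t\ge t_j.
$$
In the variables \eqref{frame} the translations disappear as $t\to\infty$. Since $\lambda>1$ is arbitrary, $g(\tau)\to f$ uniformly, and $\supp g(\tau)\to\supp f$ in the Hausdorff distance.

Finally, any profile $\tilde f$ has exponent $\beta$ by Theorem~\ref{th.1}. What we have just proved gives $\tilde f=S_\sigma\tilde f\to f_\lambda$ as $\sigma\to\infty$, for some $\lambda>0$. This is the uniqueness statement.
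\end{proof}

\section{Proof of Theorem~\ref{th.3}}\label{sec.th3}

The source in \eqref{eq.source} is locally Lipschitz continuous. The problem therefore has a unique maximal solution, which obeys the comparison principle and exists as long as it remains bounded. After a translation we assume that $\cone\subseteq\Omega$. We begin with a blow-up criterion valid for all $q>1$.

\begin{lemma}\label{lem.bu}
There is $L>0$ with the following property. If a solution to \eqref{eq.source} satisfies $u(t_0)\ge A>0$ in a ball of radius $R$ contained in $\cone$, and $A^{q-p+1}R^p\ge L^p$, then it blows up in finite time.
\end{lemma}

\begin{proof}
Suppose that $u$ is global. Set $s:=(p-1-q)/p$, so that the assumption reads $R\ge LA^s$. We claim that there are $L,T>0$ such that the following holds. If $u(t_0)\ge A$ in a ball of radius $LA^s$ contained in $\cone$, then $u(t_0+TA^{1-q})\ge2A$ in a ball of radius $L(2A)^s$ contained in $\cone$. As $\sum_j2^{j(1-q)}<\infty$, iterating the claim gives a contradiction.

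We only use that $u$ is non-negative and solves the equation in $\cone$. These properties are invariant under $u\mapsto A^{-1}u(A^sx,t_0+A^{1-q}t)$, so we may take $A=1$ and $t_0=0$. Let $B_L(x_0)$ be the given ball.

Let $z$ be the solution to \eqref{eq1} in $\Gamma$ with initial condition $\mathbf 1_{\Gamma\cap B_{1/4}}$. By Lemma~\ref{lem.spread}(a), there are $\theta_0,\Lambda>0$ such that $\Lambda z(\theta_0)\ge2$ in a ball of radius $2^s$ contained in $\Gamma$. Put $t_1:=4^{q+1}\Lambda$ and $\psi(x):=|x|^{p/(p-1)}$, and note that $\Delta_p\psi$ is a constant $c_1>0$.

Comparison in $B_L(x_0)$ with $1-\psi((x-x_0)/L)-c_1L^{-p}t$ shows that $u\ge1/4$ in $B_{L/2}(x_0)\times[0,t_1]$ if $L$ is large. In this cylinder $\partial_tu-\Delta_pu\ge4^{-q}$. The function
$$
b(x,t):=2\Lambda\big(t/t_1-\psi(2(x-x_0)/L)\big)
$$
is non-positive on its parabolic boundary, and, for large $L$,
$$
\partial_tb-\Delta_pb=\tfrac12\,4^{-q}+c_1(2\Lambda)^{p-1}(2/L)^p\le4^{-q}.
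$$
Hence $u(t_1)\ge b(t_1)\ge\Lambda$ in $B_{L/4}(x_0)$. Comparison in $x_0+\Gamma$ then gives
$$
u(x_0+Lx,\,t_1+L^p\Lambda^{2-p}\theta)\ge\Lambda z(x,\theta),
$$
and the claim follows with $T=t_1+L^p\Lambda^{2-p}\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.3}]
We distinguish three cases.

\medskip

\noindent\textbf{Case 1. $q>q_F$}. Let $z$ solve \eqref{eq1} with initial condition $\mathbf 1_{\Omega\cap B_R}$. Since $\alpha(q-1)>1$, Theorem~\ref{th.1} shows that $\|z(\theta)\|_\infty^{q-1}$ is integrable on $(0,\infty)$. As $q-p+2>1$, the solution to
$$
a'(\theta)=a^{q-p+2}(\theta)\|z(\theta)\|_\infty^{q-1}, \qquad a(0)=\varepsilon,
$$
is global and bounded if $\varepsilon$ is small. Define $\theta(t)$ by $\theta'=a^{p-2}(\theta)$ and $\theta(0)=0$. Then $\overline u(x,t):=a(\theta(t))z(x,\theta(t))$ satisfies
$$
\partial_t\overline u-\Delta_p\overline u=a^q\|z\|_\infty^{q-1}z\ge\overline u^q.
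$$
It is a bounded global supersolution, which proves (b).

\medskip

\noindent\textbf{Case 2. $1<q<q_F$}. Suppose that $u$ is global. It lies above the solution to \eqref{eq1} with the same initial condition. By Lemma~\ref{lem.trap}, there are a ball $B\Subset\cone$ and $c,t_0>0$ such that
\begin{equation}\label{lowball}
u(x,t)\ge ct^{-\alpha}, \qquad x\in t^\beta B, \quad t\ge t_0.
\end{equation}
Since $(t^{-\alpha})^{q-p+1}t^{p\beta}=t^{1-\alpha(q-1)}\to\infty$, Lemma~\ref{lem.bu} gives a contradiction.

\medskip

\noindent\textbf{Case 3. $q=q_F$ and $\cone$ is regular}. Suppose again that $u$ is global, so that \eqref{lowball} holds. Since $\alpha(q-1)=1$, the function $\tilde u(y,\tau):=t^\alpha u(t^\beta y,t)$ solves \eqref{eq.g} with $\tilde u^q$ in place of $\chi$. Choose a non-trivial $\chi\in C_c^\infty(B)$ with $0\le\chi\le c^q$. Let $g$ solve \eqref{eq.g} in $\cone$, with zero boundary values and $g(\log t_0)=0$. By comparison, $g$ is non-decreasing in $\tau$ and $g\le\tilde u$.

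We claim that $g$ is unbounded. Otherwise, let $R(\tau)$ be the radius of the smallest ball centered at the origin that contains $\supp g(\tau)$. Lemma~\ref{lem.fsp}, applied in the original variables away from the support of the source, gives $R(\tau+1)\le e^{-\beta}(R(\tau)+C)$. Hence $R$ is bounded, and $g(\tau)$ increases to a compactly supported stationary solution $\overline g\not\equiv0$ to \eqref{eq.g}.

As $\chi\ge0$, we have $\overline g\ge S_\sigma\overline g$ for all $\sigma>0$. This has two consequences. First, positivity persists in the original variables, so $\{\overline g>0\}$ is stable under $y\mapsto y/\lambda$, $\lambda\ge1$. Second, by Theorem~\ref{th.2}, $\overline g\ge f_\lambda$ for some $\lambda>0$. Let $\lambda_0$ be the largest such $\lambda$.

Proposition~\ref{prop.slide} with $\mathcal W=\{\overline g\}$ shows that $\overline g=f_{\lambda_0}$ in $\lambda_0P$. Thus $\overline g$ vanishes at the point where any ray of $\cone$ leaves $\lambda_0P$, and hence on the rest of that ray. Therefore $\overline g=f_{\lambda_0}$ everywhere, which contradicts $\chi\not\equiv0$. The claim is proved.

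Consequently $M:=\|g(\tau)\|_\infty\to\infty$ as $\tau\to\infty$. For large $\tau$, the function $M^{-1}g(M^{1/\gamma}y,\cdot)$ is at most one on the time interval $[\tau-1,\tau]$, and it solves \eqref{eq.g} with a source bounded by $\|\chi\|_\infty$. By (F3), $g(\tau)\ge M/2$ in a ball of radius $\delta M^{1/\gamma}$, where $\delta>0$ does not depend on $\tau$. This ball necessarily lies in $\cone$. Thus $u(t)\ge A:=t^{-\alpha}M/2$ in a ball of radius $R:=\delta t^\beta M^{1/\gamma}$ contained in $\cone$, and
$$
A^{q-p+1}R^p=2^{p-1-q}\delta^pM^{q-1}\to\infty.
$$
Lemma~\ref{lem.bu} gives a contradiction, and the proof is complete.
\end{proof}

\end{document}
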